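\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\rvec}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\qs}{q_{\mathrm{s},\lambda}}
\newcommand{\lambdac}{\lambda_{\mathrm{c}}}
\newcommand{\muc}{\mu_{\mathrm{c}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Order Reconstruction for Nematics on Squares:\\ A Short Proof of the Pitchfork Bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Canevari, Majumdar and Spicer that the order reconstruction (OR) solution on a truncated square loses stability at a unique size, through a pitchfork bifurcation. The main new ingredient is an exact identity: along an explicit test function, the second variation equals a multiple of the energy of the solution on a smaller square. This replaces a blow-up argument and the spectral theory of entire saddle solutions, and it gives an explicit bound on the critical size. Uniqueness of the critical size and transversality both follow from a single inequality for dilations.
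\end{abstract}

\section{Introduction}
\label{sec:intro}

A nematic liquid crystal in a small square well can reconcile tangent boundary conditions by exchanging the eigenvalues of its order tensor, without rotating the eigenvectors. In \cite{KM}, Kralj and Majumdar find such a state numerically in the Landau-de Gennes theory. It is known as the (well) order reconstruction, or OR, solution, and it is marked by a uniaxial cross on the diagonals of the square.

In \cite{CMS}, Canevari, Majumdar and Spicer show that, at a special temperature, the OR solution is described by a saddle-shaped solution of a scalar Allen-Cahn problem. Their main result \cite[Theorem~5.1]{CMS} is that this solution loses stability at a unique size $\lambdac$, where a pitchfork bifurcation occurs. It extends a one-dimensional theorem of Lamy \cite{Lamy}. Later work treats squares with isotropic inclusions \cite{WCM} and three-dimensional wells \cite{CHMW}. We know of no other proof of the bifurcation theorem.

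The proof in \cite{CMS} has two substantial parts. To obtain instability for large squares, the authors establish a gradient bound, blow up, identify the limit by the uniqueness theorem of Dang, Fife and Peletier \cite{DFP}, and invoke Schatzman's instability theorem for the entire saddle solution \cite{Sch}. To obtain transversality, they control normal derivatives by the Hopf lemma, extend the solution to a supersolution on an infinite quadrant, and differentiate the re-scaled solution, the first eigenvalue and its eigenfunction with respect to the size.

We replace the first part by one application of the divergence theorem. If $u$ is the normalised OR solution and $D=\{|x|+|y|<r\}$, there is an explicit function $\xi$ supported in $\overline D$ such that
\[
 \text{second variation along } \xi \;=\; 4\,\big(\text{energy of } u \text{ in } D \;-\; \text{energy of } 0 \text{ in } D\big).
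\]
The first energy grows at most linearly with the size and the second grows quadratically, so instability follows (Lemma~\ref{lem:identity}). We replace the second part by one comparison between the solution and a dilate (Lemma~\ref{lem:dilation}), which needs no boundary derivatives and no eigenvalue perturbation theory. Otherwise we use only textbook elliptic theory \cite{GT} and the implicit function theorem.

Several ideas are borrowed. The construction by reflection, the use of the boundary profile as a barrier, and monotonicity under dilation come from \cite{CMS}, which builds on \cite{DFP,Lamy}. Our comparison lemma is a form of the argument of Picone and of Brezis and Oswald \cite{BO}. Testing stability with a derivative of the solution times a cut-off is classical \cite{BCN,GG,CT}, as are stress-energy identities \cite{Gui}. We have not found the identity above in the literature. The last step is the argument of Crandall and Rabinowitz \cite{CR}, which is short enough for a cubic equation to be given in full.

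Section~\ref{sec:prelim} sets up the problem, Section~\ref{sec:OR} constructs the OR branch, and Section~\ref{sec:instability} states and proves the theorem.

\section{Preliminaries}
\label{sec:prelim}

Fix material constants $B,C,L>0$ and $\varepsilon\in(0,1/2)$. The truncated square and its first quadrant are
\[
 \Omega:=\{(x,y)\colon |x|<1-\varepsilon,\ |y|<1-\varepsilon,\ |x|+|y|<1\},\qquad Q:=\Omega\cap\{x>0,\ y>0\}.
\]
For a size $\lambda>0$, we put $\mu:=\lambda B/\sqrt{CL}$, $m:=\min\{|x|,|y|\}$ and
\[
 G_\mu(s):=1-\frac{\sinh\big(\mu(\varepsilon-s)_+\big)}{\sinh(\mu\varepsilon)}\quad(s\ge0),\qquad b_\mu(x,y):=\sgn(xy)\,G_\mu(m).
\]
The map $\mu\mapsto b_\mu$ is smooth with values in $H^1(\Omega)$. The problem studied in \cite{CMS} is
\begin{equation}\label{AC}\tag{AC}
 -\Delta q+\frac{\lambda^2}{L}\Big(2Cq^3-\frac{B^2}{2C}q\Big)=0\quad\text{in }\Omega,\qquad q=\frac{B}{2C}\,b_\mu\quad\text{on }\partial\Omega,
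\end{equation}
and an \emph{OR solution} is a solution with $xy\,q\ge0$. The function $g$ of \cite{CMS} is $(B/2C)G_\mu$. (Some signs in the formula for the datum printed there are incompatible with $xy\,q\geq0$. Ours is the datum used in the proofs there.)

Solutions and supersolutions are understood weakly, in $H^1$. By elliptic regularity, solutions of \eqref{AC} are smooth in $\Omega$ and continuous on $\overline\Omega$. Conversely, a solution in $C^2(\Omega)\cap C(\overline\Omega)$ has bounded Laplacian and Lipschitz boundary values, so it lies in $H^1$.

We work with $u:=2Cq/B$, for which the equation reads
\begin{equation}\label{eq:u}
 \Delta u=F'(u)=\frac{\mu^2}{2}(u^3-u),\qquad F(u):=\frac{\mu^2}{8}(u^4-2u^2).
\end{equation}
On $[0,\varepsilon]$ we have
\begin{equation}\label{eq:G}
 G_\mu(s)=1-\cosh(\mu s)+\coth(\mu\varepsilon)\sinh(\mu s).
\end{equation}
Moreover, $0\le G_\mu\le1$ and the kink at $s=\varepsilon$ is concave, so
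$-G_\mu''\ge\mu^2(1-G_\mu)\ge\frac{\mu^2}{2}(G_\mu-G_\mu^3)$ weakly on $(0,\infty)$. Hence $G_\mu(x)$ and $G_\mu(y)$ are supersolutions of \eqref{eq:u} in $Q$.

\begin{lemma}\label{lem:comparison}
Let $v\in H^1(Q)$ be a supersolution of \eqref{eq:u} that is continuous and positive in $Q$. Then
\begin{equation}\label{eq:picone}
 \int_Q|\nabla\zeta|^2+\frac{\mu^2}{2}(v^2-1)\zeta^2\ge0\qquad\text{for all }\zeta\in H^1_0(Q).
\end{equation}
If $w\in H^1(Q)$ solves \eqref{eq:u} and $w\le v$ on $\partial Q$, then $w\le v$ in $Q$.
\end{lemma}

\begin{proof}
For $\zeta\in C^\infty_{\mathrm c}(Q)$, test the inequality for $v$ with $\zeta^2/v$ and use $\nabla v\cdot\nabla(\zeta^2/v)\le|\nabla\zeta|^2$. This gives \eqref{eq:picone}, by density. Now subtract the relations for $w$ and $v$ and test with $\zeta=(w-v)_+$:
\[
 \int_Q|\nabla\zeta|^2+\frac{\mu^2}{2}(w^2+wv+v^2-1)\zeta^2\le0.
\]
By \eqref{eq:picone}, $\int_Q w(w+v)\zeta^2\le0$. Since $w>v>0$ wherever $\zeta>0$, we get $\zeta=0$.
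\end{proof}

\section{The Order Reconstruction Solution}
\label{sec:OR}

We construct the solution on $Q$ by minimising the energy
\[
 E_\mu[u]:=\int_Q\frac12|\nabla u|^2+\frac{\mu^2}{8}(1-u^2)^2=\int_Q\frac12|\nabla u|^2+F(u)+\frac{\mu^2}{8}.
\]

\begin{lemma}\label{lem:existence}
For each $\mu>0$, equation \eqref{eq:u} has exactly one non-negative solution $u_\mu\in b_\mu+H^1_0(Q)$. It satisfies $0<u_\mu\le b_\mu$ in $Q$ and
\begin{equation}\label{eq:energy}
 E_\mu[u_\mu]\le(1-\varepsilon)\,\mu\coth(\mu\varepsilon).
\end{equation}
\end{lemma}

\begin{proof}
The direct method gives a minimiser of $E_\mu$ in $b_\mu+H^1_0(Q)$, and its absolute value $u_\mu$ is also a minimiser. Any non-negative solution in this class is smooth and positive in $Q$, by the strong maximum principle. Lemma~\ref{lem:comparison} therefore gives uniqueness, and also $u_\mu\le\min\{G_\mu(x),G_\mu(y)\}=b_\mu$. Finally, use $(1-G_\mu^2)^2\le4(1-G_\mu)^2$ on each of the regions $y<x$ and $x<y$, and integrate by parts:
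\[
 E_\mu[u_\mu]\le E_\mu[b_\mu]\le(1-\varepsilon)\int_0^\varepsilon (G_\mu')^2+\mu^2(1-G_\mu)^2=(1-\varepsilon)\,G_\mu'(0).
\]
Since $G_\mu'(0)=\mu\coth(\mu\varepsilon)$, this is \eqref{eq:energy}.
\end{proof}

We extend $u_\mu$ to $\Omega$ as an odd function of $x$ and of $y$. The extension solves \eqref{eq:u} in $\Omega$: only the part of a test function that is odd in both variables contributes to the weak formulation, and that part restricts to an element of $H^1_0(Q)$. An OR solution vanishes on the axes, so Lemma~\ref{lem:existence} applies to it in each quadrant. Thus
\[
 \qs:=\frac{B}{2C}\,u_\mu
\]
is the unique OR solution. The linearised operator at $u_\mu$ is
\[
 \Lc_\mu:=-\Delta+V_\mu,\qquad V_\mu:=F''(u_\mu)=\frac{\mu^2}{2}(3u_\mu^2-1).
\]
The potential $V_\mu$ is even in $x$ and $y$, and $-\mu^2/2\le V_\mu\le\mu^2$.

\begin{lemma}\label{lem:smooth}
The map $\mu\mapsto u_\mu$ is smooth with values in $H^1(\Omega)$. Hence $\mu\mapsto V_\mu$ is smooth with values in $L^2(\Omega)$.
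\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $u_\mu$ is bounded in $H^1(Q)$ as $\mu\to\mu_0$. Every weak limit point is a non-negative solution for $\mu_0$, so it equals $u_{\mu_0}$. The right-hand side of \eqref{eq:u} then converges in $L^2$, and so $u_\mu\to u_{\mu_0}$ strongly in $H^1(Q)$.

By \eqref{eq:picone} with $v=u_\mu$, we have $\langle\Lc_\mu\zeta,\zeta\rangle\ge\mu^2\int_Qu_\mu^2\zeta^2$ for $\zeta\in H^1_0(Q)$. So $\Lc_\mu\colon H^1_0(Q)\to H^{-1}(Q)$ is injective, and hence invertible by the Fredholm alternative. The implicit function theorem, applied to \eqref{eq:u} with unknown $u-b_\mu\in H^1_0(Q)$, shows that the continuous branch $u_\mu$ is smooth.
\end{proof}

\section{Instability of the OR Solution}
\label{sec:instability}

Stability is governed by the second variation and the first Dirichlet eigenvalue of $\Lc_\mu$ on the whole of $\Omega$:
\[
 J_\mu[\zeta]:=\int_\Omega|\nabla\zeta|^2+V_\mu\zeta^2,\qquad
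 \sigma(\mu):=\min\big\{J_\mu[\zeta]\colon\zeta\in H^1_0(\Omega),\ \|\zeta\|_{L^2}=1\big\}.
\]
This eigenvalue is simple and its eigenfunctions do not change sign. It is continuous in $\mu$, because $V_\mu$ is continuous in $L^2$ and the minimisers are bounded in $H^1\subset L^4$, locally uniformly in $\mu$.

\begin{theorem}\label{th:bifurcation}
There is a unique $\lambdac>0$ such that $\sigma$ vanishes at $\muc:=\lambdac B/\sqrt{CL}$. The OR solution is stable $(\sigma>0)$ for $\lambda<\lambdac$ and unstable $(\sigma<0)$ for $\lambda>\lambdac$, and a pitchfork bifurcation occurs at $\lambdac$ in the following sense. Let $\eta\in H^1_0(\Omega)$ be a first eigenfunction at $\lambdac$, so that
\[
 \Delta\eta=\frac{\lambdac^2}{L}\Big(6Cq_{\mathrm{s},\lambdac}^2-\frac{B^2}{2C}\Big)\eta,\qquad\eta\not\equiv0.
\]
There are $\rho,\delta>0$ and smooth maps $t\mapsto\lambda(t)\in(\lambdac-\rho,\lambdac+\rho)$ and $t\mapsto h_t\in H^1_0(\Omega)$, defined for $|t|<\delta$, with $\lambda(0)=\lambdac$, such that the pairs
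\begin{equation}\label{eq:branch}
 (\lambda,q)=\big(\lambda(t),\ q_{\mathrm{s},\lambda(t)}+t\eta+t^2h_t\big)
\end{equation}
solve \eqref{AC}. Every solution of \eqref{AC} with $|\lambda-\lambdac|\le\rho$ and $\|q-q_{\mathrm{s},\lambdac}\|_{H^1(\Omega)}\le\rho$ is either $(\lambda,\qs)$ or of the form \eqref{eq:branch}. Moreover,
\begin{equation}\label{eq:symmetry}
 \lambda(-t)=\lambda(t),\qquad h_{-t}(x,y)=-h_t(-x,y),
\end{equation}
and the critical value satisfies $\muc\ge\sqrt2\,\pi$ and $\muc\tanh(\muc\varepsilon)\le16/(1-\varepsilon)$.
\end{theorem}

This is \cite[Theorem~5.1]{CMS}, with explicit bounds added. The minus sign in \eqref{eq:symmetry} is missing from the statement there, but it appears at the end of the proof there. We begin with the identity.

\begin{lemma}\label{lem:identity}
Let $u=u_\mu$, $0<r<1-\varepsilon$ and $T:=\{x>0,\ y>0,\ x+y<r\}$. Define
\[
 \xi(x,y):=(r-|x|-|y|)_+\,(u_x+u_y)(|x|,|y|).
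\]
Then $\xi\in H^1_0(\Omega)$ and
\begin{equation}\label{eq:identity}
 J_\mu[\xi]=16\int_T\frac12|\nabla u|^2+F(u).
\end{equation}
Consequently, $\sigma(\mu)<0$ whenever $\mu\tanh(\mu\varepsilon)>16/(1-\varepsilon)$.
\end{lemma}

\begin{proof}
Since $u$ is smooth in $\Omega$, the function $\xi$ is Lipschitz with compact support. Put
\[
 \psi:=u_x+u_y,\qquad\chi:=r-x-y,\qquad e:=\tfrac12|\nabla u|^2+F(u),\qquad\one:=(1,1).
\]
On $T$ we have $\xi=\chi\psi$ and $\nabla\chi=-\one$. Equation \eqref{eq:u} gives $\Delta\psi=V_\mu\psi$ and $\dive(\psi\nabla u-e\one)=0$. Therefore the vector field
\[
 Z:=\chi^2\psi\nabla\psi-2\chi\,(\psi\nabla u-e\one)
\]
satisfies, in $T$,
\[
 \dive Z=\big(|\nabla\xi|^2-2\psi^2+V_\mu\xi^2\big)+\big(2\psi^2-4e\big)=|\nabla\xi|^2+V_\mu\xi^2-4e.
\]

We check that $Z$ has zero flux through each side of $T$. On the hypotenuse, $Z=0$. On $y=0$, oddness gives $u=u_x=u_{yy}=0$. Hence $\psi=u_y$, $\psi_y=u_{xy}$ and $e=u_y^2/2$ there, and
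\[
 Z\cdot(0,1)=\chi^2u_yu_{xy}-\chi u_y^2=\tfrac12\,\partial_x\big(\chi^2u_y^2\big).
\]
This integrates to zero over $0<x<r$, because $u_y(0,0)=0$ and $\chi(r,0)=0$. The side $x=0$ is handled in the same way. So $\int_T|\nabla\xi|^2+V_\mu\xi^2=4\int_Te$, and summing over the four quadrants gives \eqref{eq:identity}.

Since $e+\mu^2/8\ge0$, estimate \eqref{eq:energy} yields
\[
 \int_Te\le E_\mu[u]-\frac{\mu^2}{8}|T|\le(1-\varepsilon)\,\mu\coth(\mu\varepsilon)-\frac{\mu^2r^2}{16}.
\]
If $\mu\tanh(\mu\varepsilon)>16/(1-\varepsilon)$, this is negative for $r$ close to $1-\varepsilon$.
\end{proof}

Next we compare different sizes. For $\zeta\in H^1_0(\Omega)$, extended by zero, and $\tau>1$, let $\zeta_\tau(\rvec):=\zeta(\tau\rvec)$, where $\rvec=(x,y)$. Since $\Omega$ is convex and contains the origin, $\zeta_\tau\in H^1_0(\Omega)$.

\begin{lemma}\label{lem:dilation}
Fix $\mu>0$ and let $\gamma(\tau):=\coth(\mu\varepsilon)-\coth(\tau\mu\varepsilon)$. There is a bounded function $\omega$, positive a.e.\ in $\Omega$, such that
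\begin{equation}\label{eq:dilation}
 J_{\tau\mu}[\zeta_\tau]\le J_\mu[\zeta]-\gamma(\tau)\int_\Omega\omega\,\zeta^2\qquad\text{for all }\tau>1,\ \zeta\in H^1_0(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=u_\mu$ and $w(\rvec):=u_{\tau\mu}(\rvec/\tau)$. Both solve \eqref{eq:u} with the same $\mu$, and a change of variables gives
\begin{equation}\label{eq:change}
 J_{\tau\mu}[\zeta_\tau]=J_\mu[\zeta]-\frac{3\mu^2}{2}\int_\Omega(u^2-w^2)\,\zeta^2.
\end{equation}
By Lemma~\ref{lem:existence}, $0<w\le G_{\tau\mu}(m/\tau)$ in $Q$. By \eqref{eq:G}, the difference $G_\mu(m)-G_{\tau\mu}(m/\tau)$ equals $\gamma(\tau)\sinh(\mu m)$ for $m\le\varepsilon$, and it is non-negative for $m>\varepsilon$. Hence
\[
 u-w\ge\gamma(\tau)\,z_0\quad\text{on }\partial Q,\qquad z_0:=\mu\min\{m,(\varepsilon-m)_+\}.
\]
In particular $u\ge w$ in $Q$, by Lemma~\ref{lem:comparison}. Since $0<w\le u\le1$, it follows that
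\[
 \Delta(u-w)=\frac{\mu^2}{2}(u^2+uw+w^2-1)(u-w)\le\mu^2(u-w)\quad\text{in }Q.
\]
Let $z$ solve $\Delta z=\mu^2z$ in $Q$ with $z=z_0$ on $\partial Q$; it does not depend on $\tau$. By the maximum principle, $z$ is bounded and positive in $Q$, and $u-w\ge\gamma(\tau)z$. Thus $u^2-w^2\ge\gamma(\tau)uz$ in $Q$. Now \eqref{eq:dilation} follows from \eqref{eq:change}, with $\omega$ the even extension of $\frac32\mu^2uz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bifurcation}]
\emph{The critical value.} Since $\Omega$ lies in a square of side $\sqrt2$, we have $\sigma(\mu)\ge\pi^2-\mu^2/2$. By Lemma~\ref{lem:identity} and continuity, $\sigma$ has a zero $\muc$, which obeys the stated bounds. If $\sigma(\mu)\le0$, then \eqref{eq:dilation} gives $\sigma(\tau\mu)<0$ for all $\tau>1$. So the zero is unique, with $\sigma>0$ before it and $\sigma<0$ after it.

\medskip
\emph{Transversality.} Let $\varphi:=2C\eta/B$, which spans the kernel of $\Lc_{\muc}$, and let $\dot V:=\partial_\mu V_\mu|_{\mu=\muc}$. We have $J_{\muc}[\varphi]=0\le J_{\muc}[\varphi_\tau]$, so \eqref{eq:dilation} gives
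\[
 \int_\Omega(V_{\tau\muc}-V_{\muc})\,\varphi_\tau^2=J_{\tau\muc}[\varphi_\tau]-J_{\muc}[\varphi_\tau]\le-\gamma(\tau)\int_\Omega\omega\,\varphi^2.
\]
Divide by $\tau-1$ and let $\tau\downarrow1$. Since $\varphi_\tau\to\varphi$ in $L^4$, $\gamma(1)=0$ and $\gamma'(1)>0$, we obtain
\begin{equation}\label{eq:transversal}
 \int_\Omega\dot V\varphi^2<0.
\end{equation}

\medskip
\emph{The bifurcating branch.} For $w\in H^1_0(\Omega)$, the function $u_\mu+w$ solves \eqref{eq:u} if and only if
\begin{equation}\label{eq:w}
 \Lc_\mu w+\frac{\mu^2}{2}\big(3u_\mu w^2+w^3\big)=0.
\end{equation}
Let $X:=\{k\in H^1_0(\Omega)\colon\int_\Omega k\varphi=0\}$. For $w=t(\varphi+k)$ with $t\ne0$ and $k\in X$, equation \eqref{eq:w} is equivalent to
\[
 \Phi(t,\mu,k):=\Lc_\mu(\varphi+k)+\frac{\mu^2}{2}\Big(3t\,u_\mu(\varphi+k)^2+t^2(\varphi+k)^3\Big)=0.
\]
The map $\Phi$ is smooth with values in $H^{-1}(\Omega)$, and it vanishes at $(0,\muc,0)$. Its derivative there with respect to $(\mu,k)$ is $(\nu,k)\mapsto\nu\dot V\varphi+\Lc_{\muc}k$. This is an isomorphism from $\Rr\times X$ onto $H^{-1}(\Omega)$, by \eqref{eq:transversal} and because $\Lc_{\muc}$ maps $X$ isomorphically onto the annihilator of $\varphi$. So the zeros of $\Phi$ near $(0,\muc,0)$ form a smooth curve $(t,\mu(t),k_t)$ with $\mu(0)=\muc$ and $k_0=0$. The quotient $k_t/t$ extends smoothly to $t=0$, and we obtain \eqref{eq:branch} with
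\[
 \lambda(t):=\frac{\sqrt{CL}}{B}\,\mu(t),\qquad h_t:=\frac{B}{2C}\,\frac{k_t}{t}.
\]

Let $(Rv)(x,y):=v(-x,y)$. Then $Ru_\mu=-u_\mu$, and $R\varphi=\varphi$ because $\varphi$ is a first eigenfunction. Hence $\Phi(-t,\mu,Rk)=R\Phi(t,\mu,k)$. Uniqueness of the curve gives $\mu(-t)=\mu(t)$ and $k_{-t}=Rk_t$, which is \eqref{eq:symmetry}.

\medskip
\emph{No other solutions nearby.} Below, $K$ denotes constants independent of the small number $\rho$, and norms are in $H^1(\Omega)$. Let $(\lambda,q)$ be a solution within $\rho$ of $(\lambdac,q_{\mathrm{s},\lambdac})$, with $w:=2Cq/B-u_\mu\ne0$. By Lemma~\ref{lem:smooth}, $|\mu-\muc|+\|w\|\le K\rho$. Write $w=t\varphi+w'$ with $w'\in X$, so that $|t|\le K\rho$. By \eqref{eq:w},
\[
 \Lc_{\muc}w'=(V_{\muc}-V_\mu)\,w-\frac{\mu^2}{2}\big(3u_\mu w^2+w^3\big),
\]
and hence $\|w'\|\le K\rho\,(|t|+\|w'\|)$. For small $\rho$, this forces $t\ne0$ and $\|w'/t\|\le K\rho$. So $(t,\mu,w'/t)$ is a zero of $\Phi$ within $K\rho$ of $(0,\muc,0)$, and it lies on the curve. Take $\delta:=2K\rho$. Since $\lambda(t)$ is even, $|\lambda(t)-\lambdac|=O(\rho^2)<\rho$ for $|t|<\delta$ when $\rho$ is small.
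\end{proof}

In Theorem~\ref{th:bifurcation}, as in the proof in \cite{CMS}, $\lambdac$ is unique as the point where stability is lost. One may also ask whether a higher eigenvalue produces a further bifurcation from the OR branch, a question not treated in \cite{CMS}. Lemma~\ref{lem:dilation} answers it, with the help of two published results that we have not used so far:
\begin{itemize}
 \item Equation \eqref{eq:u} has a unique solution $U_\mu\colon\Rr^2\to[-1,1]$ with the sign of $xy$ \cite{DFP}. In particular, $U_\mu$ is odd in $x$ and in $y$.
 \item This solution has Morse index one \cite{Sch}. Thus the form $\int|\nabla\zeta|^2+F''(U_\mu)\zeta^2$ is not negative definite on any two-dimensional space of compactly supported $H^1$ functions.
\end{itemize}

\begin{proposition}\label{prop:only}
The operator $\Lc_\mu\colon H^1_0(\Omega)\to H^{-1}(\Omega)$ is invertible for every $\mu\ne\muc$. Hence $\lambdac$ is the only bifurcation point on the OR branch.
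\end{proposition}

\begin{proof}
In the infinite first quadrant, the bounded function $p:=1-U_\mu-e^{-\mu y}$ satisfies $\Delta p\le\mu^2p$, and $p\ge0$ on the boundary. So $p\ge0$, and \eqref{eq:G} gives $U_\mu\le G_\mu(y)$ there. Likewise $U_\mu\le G_\mu(x)$. By Lemma~\ref{lem:comparison} and symmetry, $U_\mu^2\le u_\mu^2$ in $\Omega$. Therefore no $J_\mu$ is negative definite on a two-dimensional space.

If $\Lc_\mu$ had a kernel for some $\mu\ne\muc$, then $0$ would be an eigenvalue other than the first, and so $J_\mu\le0$ on a two-dimensional space. By \eqref{eq:dilation}, $J_{2\mu}$ would be negative definite on the dilate of that space, a contradiction. The last assertion follows from the implicit function theorem.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The bifurcation theorem of \cite{CMS} follows from the identity \eqref{eq:identity}, the inequality \eqref{eq:dilation} and the implicit function theorem, all on the bounded domain. The identity uses only that $u$ is an odd solution and that $F(0)=0$, so it holds for any smooth even potential and any boundary datum. It shows that a solution which is odd in both variables is unstable as soon as it has less energy than the zero function on some square $\{|x|+|y|<r\}$ compactly contained in the domain. Like \cite[Theorem~5.1]{CMS}, Theorem~\ref{th:bifurcation} does not specify the sign of $\lambda(t)-\lambdac$; the numerical results in \cite{CMS} indicate that it is positive for $t\neq0$.

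\end{document}
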